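\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet type operators of finite order]{Short proofs of the higher order Littlewood--Paley formula and of the model theorem for Dirichlet type operators of finite order}
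\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kujur and Reza proved a Littlewood--Paley formula for Dirichlet integrals weighted by the polyharmonic Green function, and used it to model every cyclic Dirichlet type operator of finite order as a shift. We give short, self-contained proofs of both theorems. The formula follows from one M\"obius substitution and Parseval's identity. The model comes from repeated division of polynomials in $z$ and $\bar z$ by $|z|^2-1$, and the measure that it requires is constructed with Bernstein polynomials.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\D$ is the open unit disc, $\T$ is its boundary, and $dA$ and $\sigma$ are area measure on $\D$ and arc length on $\T$, each of total mass one. The holomorphic functions on $\D$ form the space $\Hol(\D)$, the finite positive Borel measures on $\overline\D$ form the cone $M_+(\overline\D)$, and $\mathcal D'$ is the space of distributions on $\T$.

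Models built from weighted Dirichlet integrals go back to Richter \cite{Richter}, who used harmonic weights to describe cyclic analytic $2$-isometries. Aleman \cite{Aleman} reached completely hyperexpansive operators by allowing superharmonic weights. Rydhe \cite{Rydhe}, following Agler and Stankus \cite{AS}, reached cyclic $m$-isometries by allowing higher derivatives and distributions. Kujur and Reza \cite{KR} combined these two extensions. The purpose of this article is to simplify the proofs of their two main theorems, which we now recall.

For an integer $k\ge1$, the Green function of order $k$ is
\[
G_k(z,\zeta)=|z-\zeta|^{2k-2}\log\left|\frac{1-\bar\zeta z}{z-\zeta}\right|^2+\sum_{l=1}^{k-1}\frac{(-1)^l}{l}|z-\zeta|^{2(k-1-l)}(1-|\zeta|^2)^l(1-|z|^2)^l .
\]
As in \cite[Sec.~1]{KR}, we attach to each $\zeta\in\overline\D$ the weight
\[
U_{\zeta,k}(z)=\frac{(-1)^{k+1}G_k(z,\zeta)}{((k-1)!)^2(1-|\zeta|^2)^k}\quad(\zeta\in\D),\qquad
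U_{\zeta,k}(z)=\frac{(1-|z|^2)^k}{k!\,(k-1)!\,|z-\zeta|^2}\quad(\zeta\in\T).
\]
These weights are positive (see Lemma \ref{lem:green}). For $f\in\Hol(\D)$ and $\mu\in M_+(\overline\D)$, put
\begin{equation}\label{eq:measure}
D_{\zeta,k}(f)=\int_\D|f^{(k)}|^2\,U_{\zeta,k}\,dA,\qquad D_{\mu,k}(f)=\int_{\overline\D}D_{\zeta,k}(f)\,d\mu(\zeta).
\end{equation}
By Tonelli's theorem, $D_{\mu,k}$ is the Dirichlet integral of order $k$ with weight $\int U_{\zeta,k}\,d\mu(\zeta)$. For $\mu=\sigma$ this weight is $(1-|z|^2)^{k-1}/(k!\,(k-1)!)$. We also put $D_{\sigma,0}(f)=\|f\|_{H^2}^2$. The first theorem is an identity in $[0,\infty]$.

\begin{theorem}[{\cite[Theorem 1.1]{KR}}]\label{thm:LP}
For every $k\ge1$, $\zeta\in\D$ and $f\in\Hol(\D)$,
\[
D_{\zeta,k}(f)=D_{\sigma,k-1}\left(\frac{f(z)-f(\zeta)}{z-\zeta}\right).
\]
\end{theorem}

The case $k=1$ is the conformally invariant Littlewood--Paley identity \cite[Ch.~VI, Sec.~3]{Garnett}. The counterpart for $\zeta\in\T$ is the local Douglas formula, due to Richter and Sundberg \cite{RS} for $k=1$ and to Ghara, Gupta and Reza \cite{GGR2} in general. First order versions on the unit ball were recently obtained in \cite{KR2}.

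For a bounded operator $T$ on a Hilbert space $\calH$, write
\[
B_n(T)=\sum_{j=0}^n(-1)^j\binom nj T^{*j}T^j,\qquad \beta_n(T)=(-1)^nB_n(T).
\]

\begin{definition*}[\cite{KR}]
Let $m\ge1$. We call $T$ a \emph{Dirichlet type operator of order $m$} when $(-1)^mB_n(T)\ge0$ for each $n\ge m$.
\end{definition*}

To describe the model, let $\mu\in\mathcal D'$ have Fourier coefficients $\hat\mu(n)=\mu(\bar z^{\,n})$ and Poisson extension $P_\mu(r\xi)=\sum_{n\in\mathbb Z}\hat\mu(n)r^{|n|}\xi^n$, where $0\le r<1$ and $\xi\in\T$. For $p\in\C[z]$, put
\begin{equation}\label{eq:distribution}
\begin{aligned}
D_{\mu,0}(p)&=\lim_{r\to1^-}\int_\T|p(r\xi)|^2P_\mu(r\xi)\,d\sigma(\xi),\\
D_{\mu,k}(p)&=\lim_{r\to1^-}\frac1{k!\,(k-1)!}\int_{r\D}|p^{(k)}(z)|^2P_\mu(z)(1-|z|^2)^{k-1}\,dA(z),\qquad k\ge1.
\end{aligned}
\end{equation}
For positive measures on $\T$ this agrees with the earlier definitions. A tuple $\vec\mu=(\mu_0,\dots,\mu_m)$ in $(\mathcal D')^m\times M_+(\overline\D)$ defines the quadratic form
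\[
\|p\|_{\vec\mu}^2=\sum_{j=0}^mD_{\mu_j,j}(p),\qquad p\in\C[z].
\]
The tuple is \emph{allowable} if $0\le\|zp\|^2_{\vec\mu}\le C\|p\|^2_{\vec\mu}$ for some $C>0$ and all $p$, and \emph{normalized} if $\|1\|^2_{\vec\mu}=1$. For an allowable tuple, $\mathscr D_{\vec\mu}$ is the Hilbert space obtained from $\C[z]$ by factoring out the null vectors and completing. Multiplication by $z$ induces a bounded operator $M_z$ on it.

\begin{theorem}[{\cite[Theorem 1.2]{KR}}]\label{thm:model}
Let $m\ge1$.
\begin{enumerate}
\item[\rm(i)] For every normalized allowable $\vec\mu\in(\mathcal D')^m\times M_+(\overline\D)$, the operator $M_z$ on $\mathscr D_{\vec\mu}$ is cyclic and of Dirichlet type of order $m$.
\item[\rm(ii)] Let $T$ be a Dirichlet type operator of order $m$ on $\calH$, and let $e$ be a cyclic unit vector for $T$. Then the equations
\begin{equation}\label{eq:tuple}
\begin{aligned}
\hat\mu_j(n)=\overline{\hat\mu_j(-n)}&=\ip{\beta_j(T)e,T^ne},&& n\ge0,\quad 0\le j<m,\\
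\int_{\overline\D}z^a\bar z^b\,d\mu_m&=\ip{\beta_m(T)T^ae,T^be},&& a,b\ge0,
\end{aligned}
\end{equation}
determine a normalized allowable tuple $\vec\mu\in(\mathcal D')^m\times M_+(\overline\D)$, and there is a unitary $U:\calH\to\mathscr D_{\vec\mu}$ with $UT=M_zU$ and $Ue=1$.
\item[\rm(iii)] Two pairs $(T_1,e_1)$ and $(T_2,e_2)$ as in {\rm(ii)} have the same tuple if and only if some unitary $V$ satisfies $VT_1=T_2V$ and $Ve_1=e_2$.
\end{enumerate}
\end{theorem}

The only earlier proofs known to us are those of \cite{KR}. There, Theorem \ref{thm:LP} is proved for monomials by induction on $k$, using Green's theorem and binomial identities. It is then extended by means of estimates for $G_k$, an equivalence of norms and the density of polynomials. The proof of Theorem \ref{thm:model} also draws on the local Douglas formula, on difference formulas from \cite{Rydhe,GGR1}, on Agler's subnormality theorem \cite{Agler} together with the spectral theorem, and on the representation theorems of Chavan and Sholapurkar \cite{CS1,CS2}.

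None of these results is assumed here. We obtain Theorem \ref{thm:LP} from a single computation, valid for all $k$ and all $f$ at once. It shows that $D_{\mu,k}(p)$ is the value of $\mu$ on the $k$-th quotient of $|p|^2$ by $|z|^2-1$. Theorem \ref{thm:model} then amounts to division with remainder and a moment problem, and we solve the latter directly.

Section 2 contains two classical changes of variable, and Section 3 proves Theorem \ref{thm:LP}. Section 4 sets up the division, Section 5 proves Theorem \ref{thm:model}, and Section 6 adds some remarks.

\section{Preliminaries on the Green function and M\"obius maps}

In this section and the next, fix $k\ge1$ and $\zeta\in\D$, and write
\[
c=1-|\zeta|^2,\qquad \varphi(w)=\frac{w+\zeta}{1+\bar\zeta w}.
\]
The first lemma is Boggio's form of the Green function \cite{Boggio}.

\begin{lemma}\label{lem:green}
If $z=\varphi(w)$ with $0<|w|<1$, then
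\[
(-1)^{k+1}G_k(z,\zeta)=|z-\zeta|^{2k-2}\int_{|w|^2}^1\frac{(1-t)^{k-1}}{t^k}\,dt .
\]
\end{lemma}

\begin{proof}
Put $x=c(1-|z|^2)/|z-\zeta|^2$, so that $1+x=|1-\bar\zeta z|^2/|z-\zeta|^2=|w|^{-2}$. Then
\[
\frac{G_k(z,\zeta)}{|z-\zeta|^{2k-2}}=\log(1+x)+\sum_{l=1}^{k-1}\frac{(-x)^l}{l}=\int_0^x\frac{(-s)^{k-1}}{1+s}\,ds,
\]
as one sees by differentiating in $x$. Now substitute $s=1/t-1$.
\end{proof}

For $h=\sum h_nz^n\in\Hol(\D)$, define
\[
\|h\|_k^2=\sum_{n\ge0}\frac{n!\,(k-1)!}{(n+k-1)!}\,|h_n|^2\in[0,\infty].
\]
Thus $\|h\|_1=\|h\|_{H^2}$, while Parseval's identity and the beta integral give
\begin{equation}\label{eq:bergman}
\|h\|_k^2=(k-1)\int_\D|h(z)|^2(1-|z|^2)^{k-2}\,dA(z),\qquad k\ge2.
\end{equation}
In either case,
\begin{equation}\label{eq:sigma}
\|g^{(k-1)}\|_k^2=((k-1)!)^2\,D_{\sigma,k-1}(g),\qquad g\in\Hol(\D).
\end{equation}
The second lemma is the familiar M\"obius invariance of Hardy and Bergman norms.

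\begin{lemma}\label{lem:mobius}
Let $Wh(w)=c^{k/2}(1+\bar\zeta w)^{-k}h(\varphi(w))$. Then $\|Wh\|_k=\|h\|_k$ for every $h\in\Hol(\D)$.
\end{lemma}

\begin{proof}
We have $|Wh|^2=|\varphi'|^k|h\circ\varphi|^2$ and $1-|\varphi(w)|^2=|\varphi'(w)|(1-|w|^2)$. For $k\ge2$, substitute $z=\varphi(w)$ in \eqref{eq:bergman}. For $k=1$, the same substitution on $\T$ shows that $W$ is isometric on polynomials, and hence on $H^2$. The inverse of $W$ is the operator of the same form built from $-\zeta$, so $Wh\in H^2$ only if $h\in H^2$.
\end{proof}

\section{Local Dirichlet integrals and the Littlewood--Paley formula}

By Lemma \ref{lem:green}, the weight $U_{\zeta,k}$ is $|z-\zeta|^{2k-2}$ times a radial function of $w$. The point of the proof is that the first factor can be absorbed into a first derivative, whose Dirichlet integral is conformally invariant.

\begin{proof}[Proof of Theorem \ref{thm:LP}]
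Write $f=f(\zeta)+(z-\zeta)g$, and put $h=g^{(k-1)}$ and $F=(z-\zeta)^kh$. Leibniz's rule gives $f^{(k)}=(z-\zeta)h'+kh$, and therefore
\[
F'=(z-\zeta)^{k-1}f^{(k)}.
\]
Let $Wh=\sum b_nw^n$. Since $\varphi(w)-\zeta=cw/(1+\bar\zeta w)$, we have
\[
F(\varphi(w))=c^{k/2}\,w^k\,Wh(w)=c^{k/2}\sum_{n\ge0}b_nw^{n+k}.
\]
We now use Lemma \ref{lem:green} with the substitution $z=\varphi(w)$, then Tonelli's theorem, and then Parseval's identity:
\begin{align*}
((k-1)!)^2D_{\zeta,k}(f)
&=c^{-k}\int_\D|(F\circ\varphi)'(w)|^2\int_{|w|^2}^1\frac{(1-t)^{k-1}}{t^k}\,dt\,dA(w)\\
&=c^{-k}\int_0^1\frac{(1-t)^{k-1}}{t^k}\int_{|w|^2<t}|(F\circ\varphi)'(w)|^2\,dA(w)\,dt\\
&=\sum_{n\ge0}(n+k)|b_n|^2\int_0^1t^n(1-t)^{k-1}\,dt=\|Wh\|_k^2 .
\end{align*}
All terms are nonnegative, so no finiteness assumption is needed. By Lemma \ref{lem:mobius} and \eqref{eq:sigma}, the last expression equals $((k-1)!)^2D_{\sigma,k-1}(g)$.
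\end{proof}

\section{Weighted Dirichlet integrals and division by \texorpdfstring{$|z|^2-1$}{|z|2-1}}

Let $\calP=\C[z,\bar z]$ and $\rho=|z|^2-1$. Every $u\in\calP$ can be written as
\begin{equation}\label{eq:division}
u=Eu+\rho\,Ru,
\end{equation}
where $Ru\in\calP$ and $Eu$ is a harmonic polynomial, that is, a linear combination of powers of $z$ and powers of $\bar z$. Indeed, with $d=\min(a,b)$, take
\[
E(z^a\bar z^b)=z^{a-d}\bar z^{b-d},\qquad R(z^a\bar z^b)=\sum_{i=1}^{d}z^{a-i}\bar z^{b-i}.
\]
The decomposition is unique, because a harmonic polynomial that vanishes on $\T$ is zero. Hence $R(\rho u)=u$ for all $u$, and $Rv=0$ for harmonic $v$.

There are $\binom j{k-1}$ ways to write $j+1$ as an ordered sum of $k$ positive integers, so
\begin{equation}\label{eq:Rk}
R^k(z^a\bar z^b)=\sum_{j=0}^{d-1}\binom j{k-1}z^{a-1-j}\bar z^{b-1-j},\qquad k\ge1.
\end{equation}
Summing the coefficients, and including the trivial case $k=0$, we get
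\begin{equation}\label{eq:RkT}
R^k(z^a\bar z^b)=\binom dk z^{a-b}\quad\text{on }\T,\qquad k\ge0.
\end{equation}

For $u\in\calP$, the symbol $\mu(u)$ means $\int u\,d\mu$ if $\mu\in M_+(\overline\D)$, and $\mu(u|_\T)$ if $\mu\in\mathcal D'$. We write $D_{\mu,k}(p,q)$ and $\ip{p,q}_{\vec\mu}$ for the sesquilinear forms belonging to $D_{\mu,k}(p)$ and $\|p\|^2_{\vec\mu}$.

\begin{proposition}\label{prop:quotient}
Suppose that $\mu\in\mathcal D'$ and $k\ge0$, or that $\mu\in M_+(\overline\D)$ and $k\ge1$. Then
\[
D_{\mu,k}(p,q)=\mu\big(R^k(p\bar q)\big),\qquad p,q\in\C[z].
\]
\end{proposition}

\begin{proof}
First let $\mu\in\mathcal D'$. By \eqref{eq:RkT} we must show that
\begin{equation}\label{eq:rydhe}
D_{\mu,k}(z^a,z^b)=\binom dk\hat\mu(b-a),\qquad d=\min(a,b),
\end{equation}
which is Rydhe's formula \cite[Lemma 3.2]{Rydhe}. To check it, note that
\[
\int_\T\xi^{a-b}P_\mu(r\xi)\,d\sigma(\xi)=\hat\mu(b-a)\,r^{|a-b|}.
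\]
This settles $k=0$. For $k>d$, both sides of \eqref{eq:rydhe} vanish. For $1\le k\le d$, polar coordinates in \eqref{eq:distribution} give
\[
D_{\mu,k}(z^a,z^b)=\frac{\hat\mu(b-a)}{k!\,(k-1)!}\,\frac{a!\,b!}{(a-k)!\,(b-k)!}\int_0^1t^{\max(a,b)-k}(1-t)^{k-1}\,dt=\binom dk\hat\mu(b-a).
\]

Now let $\mu\in M_+(\overline\D)$. By \eqref{eq:measure} and polarization, it suffices to treat a point mass $\delta_\zeta$. For $\zeta\in\T$ this is a case already proved. For $\zeta\in\D$, we have
\[
\frac{z^a-\zeta^a}{z-\zeta}=\sum_{j=0}^{a-1}\zeta^{a-1-j}z^j,\qquad D_{\sigma,k-1}(z^i,z^j)=\binom j{k-1}\delta_{ij},
\]
the second identity by \eqref{eq:rydhe}. The polarized form of Theorem \ref{thm:LP} therefore says that $D_{\zeta,k}(z^a,z^b)$ is the value of \eqref{eq:Rk} at $\zeta$.
\end{proof}

For any tuple $\vec\mu\in(\mathcal D')^m\times M_+(\overline\D)$, allowable or not, we conclude that
\begin{equation}\label{eq:form}
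\ip{p,q}_{\vec\mu}=\Lambda_{\vec\mu}(p\bar q),\qquad\text{where}\quad\Lambda_{\vec\mu}(u):=\sum_{j=0}^m\mu_j(R^ju).
\end{equation}

\begin{lemma}\label{lem:characterize}
The functional $\Lambda_{\vec\mu}$ is the unique linear functional $\Lambda$ on $\calP$ such that
\begin{equation}\label{eq:data}
\Lambda(\rho^jv)=\mu_j(v)\quad(0\le j<m),\qquad\Lambda(\rho^mu)=\mu_m(u)
\end{equation}
for all harmonic polynomials $v$ and all $u\in\calP$.
\end{lemma}

\begin{proof}
The polynomial $R^i(\rho^ju)$ vanishes on $\T$ if $i<j$, equals $u$ if $i=j$, and is zero if $i>j$ and $u$ is harmonic. So $\Lambda_{\vec\mu}$ satisfies \eqref{eq:data}. Conversely, iterating \eqref{eq:division} gives the Almansi expansion \cite{Almansi}
\[
u=\sum_{j=0}^{m-1}\rho^j\,ER^ju+\rho^mR^mu,
\]
so the conditions \eqref{eq:data} determine $\Lambda(u)$ for every $u$.
\end{proof}

\section{The model for cyclic Dirichlet type operators}

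We need one moment lemma. Its content is the cyclic case of Agler's theorem \cite[Theorem 3.1]{Agler}; compare also \cite{Atzmon}. We prove it by reducing it to the Hausdorff moment problem on a square, where the classical argument with Bernstein polynomials applies \cite{HS}. The idea of exploiting a cone of Hermitian squares that is closed under products comes from real algebra; see \cite{PS}.

\begin{lemma}\label{lem:moment}
Let $\lambda$ be a linear functional on $\calP$ such that $\lambda\big((1-|z|^2)^n|p|^2\big)\ge0$ for all $n\ge0$ and $p\in\C[z]$. Then $\lambda$ is integration against a unique $\mu\in M_+(\overline\D)$.
\end{lemma}

\begin{proof}
The finite sums of polynomials $(1-|z|^2)^n|p|^2$ form a cone that is closed under multiplication and on which $\lambda\ge0$. With $z=x+iy$, this cone contains $1\pm x$ and $1\pm y$, because
\[
2(1\pm x)=|1\pm z|^2+(1-|z|^2),\qquad 2(1\pm y)=|i\pm z|^2+(1-|z|^2).
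\]
For $N\ge1$ and $0\le j\le N$, let $b_j(x)=2^{-N}\binom Nj(1+x)^j(1-x)^{N-j}$ and $t_j=2j/N-1$. Each product $b_j(x)b_l(y)$ lies in the cone. Hence
\[
\nu_N=\sum_{j,l=0}^N\lambda\big(b_j(x)b_l(y)\big)\,\delta_{t_j+it_l}
\]
is a positive measure of mass $\lambda(1)$ on the square $|x|,|y|\le1$. For $u\in\calP$ we have $\int u\,d\nu_N=\lambda(u_N)$, where $u_N=\sum_{j,l}u(t_j+it_l)b_j(x)b_l(y)$ is the Bernstein polynomial of $u$.

With $s=(1+x)/2$, the identity $\sum_j\binom jr b_j(x)=\binom Nr s^r$ shows that the Bernstein polynomials of $s^r$ have degree at most $r$ and tend to $s^r$ coefficientwise. The same holds in $y$. Thus $u_N\to u$ within a finite-dimensional subspace of $\calP$, and $\lambda(u_N)\to\lambda(u)$. Any weak$^*$ cluster point $\mu$ of $(\nu_N)$ therefore represents $\lambda$.

Finally, $\lambda\big((1-|z|^2)|z|^{2n}\big)\ge0$ shows that $\int|z|^{2n}d\mu$ is nonincreasing in $n$. So $\mu$ has no mass outside $\overline\D$. Uniqueness follows from the Stone--Weierstrass theorem.
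\end{proof}

Given a bounded operator $T$ and a vector $e$, define a linear functional on $\calP$ by $\Lambda_{T,e}(z^a\bar z^b)=\ip{T^ae,T^be}$, in the manner of Agler's hereditary calculus \cite{Agler}. By the binomial theorem,
\begin{equation}\label{eq:hereditary}
\Lambda_{T,e}(\rho^np\bar q)=\ip{\beta_n(T)p(T)e,q(T)e},\qquad n\ge0,\quad p,q\in\C[z].
\end{equation}
Since $(-1)^mB_{m+n}(T)=(-1)^n\beta_{m+n}(T)$, an operator $T$ with cyclic vector $e$ is of Dirichlet type of order $m$ if and only if
\begin{equation}\label{eq:positive}
\Lambda_{T,e}\big(\rho^m(1-|z|^2)^n|p|^2\big)\ge0,\qquad n\ge0,\quad p\in\C[z].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:model}]
(i) The vector $1$ is cyclic for $M_z$ by construction, and $\Lambda_{M_z,1}=\Lambda_{\vec\mu}$ by \eqref{eq:form}. By Lemma \ref{lem:characterize}, the left side of \eqref{eq:positive} equals $\int(1-|z|^2)^n|p|^2\,d\mu_m$, which is nonnegative.

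(ii) Put $\Lambda=\Lambda_{T,e}$. By \eqref{eq:positive} and Lemma \ref{lem:moment}, there is a unique $\mu_m\in M_+(\overline\D)$ with $\Lambda(\rho^mu)=\mu_m(u)$ for all $u\in\calP$. By \eqref{eq:hereditary}, this is the second line of \eqref{eq:tuple}.

The $m$-th forward difference of the sequence $\|T^ne\|^2=\Lambda(|z|^{2n})$ is
\[
\Lambda(\rho^m|z|^{2n})=\int_{\overline\D}|z|^{2n}\,d\mu_m,
\]
which is bounded in $n$. Summing $m$ times gives $\|T^ne\|^2=O(n^m)$. The numbers $\ip{\beta_j(T)e,T^ne}$ thus grow at most polynomially in $n$, and they are real for $n=0$. So the first line of \eqref{eq:tuple} defines distributions $\mu_0,\dots,\mu_{m-1}$. By \eqref{eq:hereditary} and the self-adjointness of $\beta_j(T)$, that line says exactly that $\mu_j(v)=\Lambda(\rho^jv)$ for $v=\bar z^n$ and for $v=z^n$.

Hence $\Lambda$ satisfies \eqref{eq:data}, and Lemma \ref{lem:characterize} gives $\Lambda=\Lambda_{\vec\mu}$. By \eqref{eq:form},
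\[
\|p(T)e\|^2=\|p\|_{\vec\mu}^2,\qquad p\in\C[z].
\]
As $T$ is bounded and $\|e\|=1$, the tuple is allowable and normalized. The map $p(T)e\mapsto p$ is a well-defined isometry from a dense subspace of $\calH$ onto a dense subspace of $\mathscr D_{\vec\mu}$. It extends to a unitary $U$ with $UT=M_zU$ and $Ue=1$.

(iii) If $V$ exists, the right sides of \eqref{eq:tuple} agree for the two pairs, and so do the tuples. If the tuples agree, take $V=U_2^*U_1$, with $U_1$ and $U_2$ as in (ii).
\end{proof}

\begin{remark}
By \eqref{eq:data} and \eqref{eq:hereditary}, the tuple that \eqref{eq:tuple} assigns to the pair $(M_z,1)$ on $\mathscr D_{\vec\mu}$ is $\vec\mu$ itself. The same identities give $\ip{\beta_{m+1}(M_z)p,p}_{\vec\mu}=\int\rho\,|p|^2\,d\mu_m$. So $M_z$ is an $(m+1)$-isometry precisely when $\mu_m$ is carried by $\T$, which is the setting of \cite[Theorem 3.1]{Rydhe}.
\end{remark}

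\section{Concluding remarks}

The operator $R$ has an earlier form. If $L$ is the backward shift, then $R(p\bar q)=\sum_{i\ge1}L^ip\,\overline{L^iq}$, and sums of this kind are used in \cite{GGR1} and \cite[Secs.~4--5]{KR} to pass from one order to the next. Recognizing the sum as a quotient by $|z|^2-1$ is what reduces those identities to Lemma \ref{lem:characterize}. Similarly, the M\"obius covariance of $G_k$ appears in \cite[Proposition 2.2]{KR}, where it serves to estimate $G_k$. In Section 3 the function $F$ lets us use it for an exact evaluation.

The division also explains why the Green function occurs in the model. With $\Delta=\partial\bar\partial$, we have $\Delta^k(p\bar q)=p^{(k)}\overline{q^{(k)}}$, so Proposition \ref{prop:quotient} reads
\[
R^ku(\zeta)=\int_\D(\Delta^ku)\,U_{\zeta,k}\,dA,\qquad u\in\calP,\quad\zeta\in\overline\D,\quad k\ge1.
\]
The polynomial $\rho^kR^ku$ vanishes to order $k$ on $\T$ and differs from $u$ by a function annihilated by $\Delta^k$. For $\zeta\in\D$, the identity above is thus Green's representation formula for this polynomial, divided by $\rho(\zeta)^k$.

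\end{document}
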